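\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\sech}{sech}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Gram's Law Fails in Every Short Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gram's Law asserts that exactly one zero of the Riemann zeta-function lies between consecutive Gram points. Trudgian proved that it fails a positive proportion of the time between heights $T$ and $2T$, and Korolev obtained the same conclusion between $T$ and $T+T^{27/82+\epsilon}$. This paper shows, unconditionally, that whenever $\log\log T\leq H\leq T$ at least $cH\log H$ of the Gram intervals between $T$ and $T+H$ contain no zero at all, where $c>0$ is absolute. In particular there is a positive proportion of failures between $T$ and $T+T^{\epsilon}$ for every $\epsilon>0$. The same lower bound is proved for failures of Rosser's Rule. Moreover Gram's Law fails at least once in every interval of length $\frac34\log\log\log T$ at a large height $T$.
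\end{abstract}

\section{Gram's Law}

Write
\begin{equation}
\theta(t)=\Im\log\Gamma\left(\frac14+\frac{it}{2}\right)-\frac t2\log\pi,\qquad Z(t)=e^{i\theta(t)}\zeta\left(\frac12+it\right).
\end{equation}
The function $Z(t)$ is real for real $t$, and its real zeroes are the ordinates of the zeroes of $\zeta(s)$ on the critical line. By Stirling's formula $\theta'(t)\ll\log(|t|+2)$, and $\theta'(t)\sim\frac12\log t$ as $t\to\infty$. The \textbf{Gram points} are the solutions $g_n>7$ of $\theta(g_n)=n\pi$, and the \textbf{Gram intervals} are $G_n=(g_n,g_{n+1}]$. The interval $G_n$ will be said to lie between $T$ and $T+H$ if $g_n$ does. For $1\leq H\leq T$ the number of such intervals is asymptotic to $(2\pi)^{-1}H\log T$.

Let $m_n$ be the number of non-trivial zeroes $\rho=\beta+i\gamma$ with $\gamma\in G_n$, counted with multiplicity. \textbf{Gram's Law}, which goes back to Gram \cite{Gram} and was named by Hutchinson \cite{Hutchinson}, is the statement that $m_n=1$. Zeroes off the critical line occur in pairs $\rho$, $1-\overline\rho$ with a common ordinate, so that the zero in question is then simple and on the line. The \textbf{Weak Gram Law} asks only that $G_n$ should contain \textit{at least} one zero of $Z(t)$. Call $G_n$ \textbf{empty} if $m_n=0$. Both laws fail in an empty interval.

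Titchmarsh \cite{Titchmarsh1} proved that Gram's Law has infinitely many exceptions. That the exceptions form a positive proportion was stated without proof by Selberg \cite{Selberg} and by Fujii \cite{Fujii}. It was proved, for both laws and between heights $T$ and $2T$, by Trudgian \cite{Trudgian1,Trudgian2}. Korolev \cite[Theorem 4]{Korolev1} then showed that a positive proportion of the Gram intervals between $T$ and $T+T^{27/82+\epsilon}$ are empty. Much shorter ranges have been reached on the Riemann hypothesis. Under that assumption Korolev \cite{Korolev2} found values of $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$ exceeding $3$ in modulus, of either sign, in every interval of length $0.8\log\log\log T+O(1)$, and deduced results on Gram intervals with $m_n\neq1$.

\subsection{Short intervals}

Let $E(T,H)$ be the number of empty Gram intervals between $T$ and $T+H$. The main result of this paper (\textbf{Theorem \ref{t2}}) is the unconditional estimate
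\begin{equation}\label{main}
E(T,H)\geq cH\log H\qquad(\log\log T\leq H\leq T)
\end{equation}
for all large $T$, with an absolute constant $c>0$. The case $H=T$ contains the two theorems on failures in \cite{Trudgian1}. The case $H=T^{\epsilon}$ gives a proportion $\gg\epsilon$ of failures, and so replaces the exponent $\frac{27}{82}$ by $0$. A weaker form of (\ref{main}) holds down to $H=\frac34\log\log\log T$ (\textbf{Theorem \ref{t1}}). The bound (\ref{main}) also survives any bounded relaxation of Gram's Law (\textbf{Theorem \ref{t3}}), and in particular it holds for failures of Rosser's Rule (\textbf{Theorem \ref{t4}}).

The proofs of Trudgian and Korolev rest on moments of differences of $S(t)$. These require a zero-density estimate near the critical line, and no such estimate is known in every interval of length $T^{\epsilon}$. The difficulty is that a few zeroes far from the line may outweigh all the others in the explicit formula. Here each such zero is removed by imposing one linear condition on the test function, and the cost of that condition does not depend on where the zero lies. The idea of measuring zeroes off the line by the dimension of a space of test functions is not new. It appears in Bombieri's study \cite{Bombieri} of Weil's quadratic form, and it underlies the recent proof that more than two thirds of the zeroes are simple and on the line \cite{AF} (see also \cite{Lamzouri}).

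\subsection{Matchings and the explicit formula}

Throughout, $T$ is large, and
\begin{equation}
I=[T,T+H],\qquad I_0=\left[T+\tfrac{12}{25}H,\;T+\tfrac{13}{25}H\right],\qquad H_0=\tfrac1{25}H.
\end{equation}
The distance from $t$ to $I_0$ is denoted by $\delta(t)$. The symbol $o(1)$ refers to $T\to\infty$, and is uniform in $H$ in the range under discussion. Integrals without limits are over the real line.

Let $A$ be a fixed positive integer. A \textbf{matching of width $A$} on $I$ assigns to some of the Gram points $g_n\in I$ a real zero $r_n$ of $Z(t)$ with
\begin{equation}
g_{n-A}\leq r_n\leq g_{n+A},
\end{equation}
no zero being used more often than its multiplicity. The other Gram points of $I$ are \textbf{unmatched}, and their number is denoted by $U$. For example, the intervals which obey the Weak Gram Law provide a matching of width $1$.

\begin{lem}\label{compare}
Let $F\geq0$ be continuously differentiable on $\mathbb R$ and tend to zero at $\pm\infty$, and put $V(F)=\int|F'(t)|\,dt$. For any matching of width $A$ on $I$,
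\begin{equation}
\sum_{\mathrm{matched}}F(r_n)+\sum_{\mathrm{unmatched}}F(g_n)\geq\frac1\pi\int_IF(t)\theta'(t)\,dt-(2A+2)V(F).
\end{equation}
\end{lem}

Indeed, a point $t$ which is not a Gram point lies between $g_n$ and $r_n$ for at most $2A$ values of $n$. Replacing every $r_n$ by $g_n$ therefore changes the left side by at most $2AV(F)$. Next, $\theta'/\pi$ is positive on $G_n$ and has integral $1$ there, so that
\[
\frac1\pi\int_{G_n}F\theta'\,dt\leq F(g_n)+\int_{G_n}|F'|\,dt.
\]
The intervals $G_n$ with $g_n\in I$ cover $I$, apart from a piece of one Gram interval, and this piece contributes at most $\max F\leq V(F)$. The lemma follows on summing over $n$.

For each non-trivial zero put $z_\rho=(\rho-\frac12)/i$. Then $\Re z_\rho=\gamma$ and $|\Im z_\rho|<\frac12$, and the pair $\rho$, $1-\overline\rho$ corresponds to a pair of complex conjugates. The following is the Guinand--Weil explicit formula (see \cite[Lemma 1]{GG} or \cite[Theorem 5.12]{IK}).

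\begin{lem}\label{explicit}
Let $F(z)$ be analytic and $O\{(1+|z|)^{-2}\}$ in the strip $|\Im z|\leq\frac{13}{25}$, and real on the real axis. Then
\begin{equation}
\sum_\rho F(z_\rho)=F\left(\frac i2\right)+F\left(-\frac i2\right)+\frac1\pi\int F(t)\theta'(t)\,dt+P(F),
\end{equation}
where the zeroes are counted with multiplicity and
\begin{equation}
P(F)=-\frac1\pi\sum_{n=2}^\infty\frac{\Lambda(n)}{\sqrt n}\int F(t)\cos(t\log n)\,dt.
\end{equation}
\end{lem}

Three other standard results are needed. There are $O\{\log(|t|+2)\}$ zeroes with $t\leq\gamma\leq t+1$ (see \cite[Theorem 9.2]{Titchmarsh}). Mertens' estimates give
\begin{equation}\label{mertens}
\sum_{n\leq y}\frac{\Lambda(n)^2}{n}=\frac12\log^2y+O(\log y)\qquad(y\geq2).
\end{equation}
Lastly, by the theorem of Montgomery and Vaughan \cite{MV},
\begin{equation}\label{mv}
\int_u^{u+H_0}\Big|\sum_{n\leq y}a_nn^{-it}\Big|^2dt=\{H_0+O(y)\}\sum_{n\leq y}|a_n|^2
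\end{equation}
uniformly for real $u$ and complex $a_n$.

\section{General Failures}\label{s2}

In this section $\frac34\log\log\log T\leq H\leq T$, so that $H\to\infty$ with $T$. It will be shown (in \textbf{Proposition \ref{core}}) that either many Gram points of $I$ are unmatched, or many zeroes with ordinates in $I$ are off the line. \textbf{Theorem \ref{t1}} is an immediate consequence.

The plan is to find $\gg H\log H$ well-separated places in $I_0$ at which the primes predict a deficit of zeroes, larger than \textbf{Lemma \ref{compare}} allows. A narrow bump is put at each of these places. If there were few unmatched points and few zeroes off the line, then some combination of the bumps would be unaffected by all of them, and this will contradict \textbf{Lemma \ref{explicit}}.

\subsection{The test function}

Two constants $K\geq2$ and $R\geq1$ will be chosen in terms of $A$ alone. Until they are chosen, implied constants may depend on $K$, unless they are called absolute, but they do not depend on $R$. Put
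\begin{equation}
\Delta=\frac{\log H_0}{500},\qquad x=e^{100\Delta}=H_0^{1/5},\qquad d=\frac R\Delta,\qquad\omega(v)=(1+|v|)^{-4}.
\end{equation}
Let $k(z)=c_0z^{-4}\sin^4(z/4)$, with $c_0>0$ chosen so that $\int k(v)\,dv=1$, and define
\begin{equation}
\phi(z)=\int_{-K}^Kk(z-v)\,dv,\qquad\kappa(z)=\exp(1-\cosh3z),\qquad w(z)=\phi(\Delta z)\kappa(z).
\end{equation}
These three functions are even and entire, and on the real axis they lie between $0$ and $1$.\footnote{Kernels of the shape $\exp(-a\cosh z)$ are used in \cite{Korolev2} for the same purpose as here, namely to suppress the zeroes outside a very short interval.} Since $\phi'(v)=k(v+K)-k(v-K)$ it follows that $V(\phi)\leq2$. Also $V(\kappa)=2$, whence $V(w)\leq4$ and
\begin{equation}\label{var}
V(w^2)\leq8.
\end{equation}
From $|k(v+iy)|\ll e^{|y|}\omega(v)$ one has $|\phi(v+iy)|\ll e^{|y|}\omega(v)$ and $|\phi'(v)|\ll\omega(v)$. Furthermore $|\kappa(t+iy)|=\exp(1-\cosh3t\cos3y)$, and $\cos\frac{39}{25}>\frac1{100}$. Therefore
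\begin{equation}\label{wb}
|w(t+iy)|\ll e^{\Delta|y|}\,\omega(\Delta t)\exp\left(-\frac{e^{3|t|}}{200}\right)\qquad\left(|y|\leq\tfrac{13}{25}\right),
\end{equation}
and $|w'(t)|\ll\Delta\,\omega(\Delta t)$ for real $t$. As $\int\omega(v)\omega(v-s)\,dv\ll\omega(s)$, it follows that for every integer $m\neq0$
\begin{equation}\label{overlap}
\Delta\int w(u)w(u-md)\,du+\int\left|\frac{\partial}{\partial u}\{w(u)w(u-md)\}\right|du\ll(|m|R)^{-4}.
\end{equation}

\subsection{Large values of a sum over primes}

Define
\begin{align}
D(t)&=-\frac1\pi\sum_{n\leq x}\frac{\Lambda(n)}{\sqrt n}\cos(t\log n),\\
Y(t)&=\int w(u)^2D(t+u)\,du,\\
\Xi(t)&=\sum_{m\neq0}\int w(u)w(u-md)\,|D(t+u)|\,du.
\end{align}
The function $Y(t)$ plays the part of the difference $S(t+h)-S(t)$ in \cite{Trudgian1}, and like that difference it will be studied through its second and fourth moments. The function $\Xi(t)$ bounds the interaction of one bump with the rest. Put $M=18A+20$.

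\begin{lem}\label{points}
The constants $K$ and $R$ can be chosen, in terms of $A$ alone, so that the following hold for large $T$. First,
\begin{equation}\label{smallvar}
\sum_{m\neq0}\int\left|\frac{\partial}{\partial u}\{w(u)w(u-md)\}\right|du\leq1.
\end{equation}
Secondly, there are distinct points $t_1,\ldots,t_J$ of $I_0$, whose differences are integer multiples of $d$, such that $J\asymp_AH\log H$ and
\begin{equation}\label{fav}
Y(t_j)\leq-M,\qquad\Xi(t_j)\leq1\qquad(1\leq j\leq J).
\end{equation}
\end{lem}

To prove this put $\Phi(\xi)=\int\phi(v)^2\cos(\xi v)\,dv$. Since $w$ is even, $Y(t)$ is the real part of $Q(t)=\sum_{n\leq x}y_nn^{-it}$, where
\begin{equation}\label{yn}
y_n=-\frac{\Lambda(n)}{\pi\sqrt n}\int w(u)^2\cos(u\log n)\,du=-\frac{\Lambda(n)}{\pi\Delta\sqrt n}\left\{\Phi\left(\frac{\log n}\Delta\right)+o(1)\right\}.
\end{equation}
The error is uniform in $n$, because $\int\phi(v)^2\{1-\kappa(v/\Delta)^2\}\,dv\to0$ by dominated convergence. Partial summation in (\ref{mertens}) now gives
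\begin{equation}\label{sigma}
\frac12\sum_{n\leq x}y_n^2=\sigma^2+o(1),\qquad\text{where}\quad\sigma^2=\frac1{2\pi^2}\int_0^{100}\xi\,\Phi(\xi)^2\,d\xi .
\end{equation}

The positive number $\sigma$ depends only on $K$. If $\chi$ is the characteristic function of $[-K,K]$ then
\[
\int|\phi^2-\chi|\,dv\leq2\int|\phi-\chi|\,dv\leq4\int|v|k(v)\,dv<\infty.
\]
Hence $\Phi(\xi)=2\xi^{-1}\sin K\xi+O(1)$, with an absolute implied constant, and so
\[
2\pi^2\sigma^2\geq2\int_0^1\frac{\sin^2K\xi}{\xi}\,d\xi-O(1)=\log K-O(1),
\]
again with absolute constants. Fix $K$ so large that $\sigma\geq12M$.

Let $\E$ denote the mean value over $t\in I_0$. By (\ref{yn}), $\sum|y_n|\ll x^{1/2}$. Termwise integration therefore gives $\E Q\ll x^{1/2}/H_0$ and $\E Q^2\ll x/H_0$. Since $Y^2=\frac12|Q|^2+\frac12\Re Q^2$, equations (\ref{mv}) and (\ref{sigma}) show that
\begin{equation}\label{m12}
\E Y=o(1),\qquad\E Y^2=\sigma^2+o(1).
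\end{equation}
For the fourth moment apply (\ref{mv}) to $Q^2$, which has length $x^2=o(H_0)$. If $n=p^i$ and $n'=q^j$ are prime powers, then $nn'$ has at most $i+j\leq2ij$ ordered factorisations into two prime powers. By Cauchy's inequality,
\begin{equation}\label{m4}
\E Y^4\leq\E|Q^2|^2\leq\{2+o(1)\}\Big(\sum_{p^i\leq x}i\,y_{p^i}^2\Big)^2=8\sigma^4+o(1),
\end{equation}
since the terms with $i\geq2$ contribute $O(\Delta^{-2})$ to the inner sum.

H\"older's inequality gives $\E Y^2\leq(\E|Y|)^{2/3}(\E Y^4)^{1/3}$, whence $\E|Y|\geq\sigma/\sqrt8-o(1)$. So for large $T$
\[
\E\max(-Y,0)=\tfrac12(\E|Y|-\E Y)\geq\frac\sigma6.
\]
If $\mu$ is the proportion of $I_0$ on which $Y(t)\leq-M$, the left side is at most $M+(\mu\,\E Y^2)^{1/2}$. As $M\leq\sigma/12$, it follows that $\mu\geq\frac1{150}$ for large $T$.

Next, (\ref{mertens}), (\ref{mv}) and Cauchy's inequality give $\E|D(t+u)|\ll\Delta$ uniformly in $u$. Hence $\E\,\Xi\ll R^{-4}$ by (\ref{overlap}). Fix $R$ so large that $\E\,\Xi\leq\frac1{600}$ and that (\ref{smallvar}) holds; the latter is possible by (\ref{overlap}). The set $\mathcal F$ of those $t\in I_0$ with $Y(t)\leq-M$ and $\Xi(t)\leq1$ then has measure at least $(\frac1{150}-\frac1{600})H_0=H_0/200$. On averaging over $\tau\in[0,d)$ one finds a progression $\tau+d\mathbb Z$ which has at least $H_0/(200d)$ points in $\mathcal F$. It has at most $1+H_0/d$ such points, and $H_0/d\asymp_AH\log H$. This proves \textbf{Lemma \ref{points}}.

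\subsection{Removing the exceptional zeroes}

From now on implied constants may depend on $A$. Write $w_j(z)=w(z-t_j)$. For real numbers $c_j$ with $\sum c_j^2=1$ put
\begin{equation}
f(z)=\sum_{j=1}^Jc_jw_j(z),\qquad F(z)=f(z)^2.
\end{equation}
By (\ref{wb}), \textbf{Lemma \ref{explicit}} applies to $F$. Three estimates will be needed, each uniform in the $c_j$.

The first concerns the variation. On expanding the square and using $|c_jc_l|\leq\frac12(c_j^2+c_l^2)$, it is seen from (\ref{var}) and (\ref{smallvar}) that
\begin{equation}\label{e1}
V(F)\leq9.
\end{equation}

The second concerns the primes. Cauchy's inequality gives $|F|\leq(\sum c_j^2|w_j|)(\sum|w_j|)$. The $t_j$ are at least $1/\Delta$ apart, so (\ref{wb}) shows that
\[
\int\left|F\left(t\pm\tfrac{13}{25}i\right)\right|dt\ll e^{26\Delta/25}.
\]
Moving the line of integration gives $\int F(t)\cos(t\log n)\,dt\ll e^{26\Delta/25}n^{-13/25}$. The terms with $n>x$ therefore contribute $\ll e^{26\Delta/25}x^{-1/50}=o(1)$ to $P(F)$. The other terms contribute
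\[
\int F(t)D(t)\,dt\leq\sum_jc_j^2Y(t_j)+\sum_jc_j^2\sum_{l\neq j}\int w_jw_l|D|\,dt\leq\sum_jc_j^2\{Y(t_j)+\Xi(t_j)\}.
\]
Thus, by (\ref{fav}),
\begin{equation}\label{e2}
P(F)\leq-M+1+o(1)=-18A-19+o(1).
\end{equation}

The third concerns points far from $I_0$. Put $I'=[T+1,T+H-1]$. For $|y|\leq\frac12$, Cauchy's inequality and (\ref{wb}) give
\[
|F(t+iy)|\leq\sum_j|w_j(t+iy)|^2\ll Je^\Delta\exp\left(-\frac{e^{3\delta(t)}}{100}\right)\ll H^2\exp\left(-\frac{e^{3\delta(t)}}{100}\right),
\]
and $\delta(t)\geq\frac{12}{25}H-1$ when $t\notin I'$. Summation over unit intervals then yields
\begin{multline}\label{e3}
\sum_{\gamma\notin I'}|F(z_\rho)|+\left|F\left(\tfrac i2\right)\right|+\left|F\left(-\tfrac i2\right)\right|+\int_{t\notin I}F(t)|\theta'(t)|\,dt\\
\ll H^2(\log T)\exp\left(-\frac{e^{36H/25}}{2100}\right)=o(1),
\end{multline}
because $\log T\leq\exp(e^{4H/3})$ and $\frac{36}{25}>\frac43$.

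Now take any matching of width $A$ on $I$, and let $N^*$ be the number of distinct zeroes with $\beta>\frac12$ and $\gamma\in I'$. Suppose that $U+N^*<J$. The conditions
\begin{equation}
f(g_n)=0\quad(g_n\text{ unmatched}),\qquad\Im f(z_\rho)=0\quad(\beta>\tfrac12,\ \gamma\in I')
\end{equation}
are $U+N^*$ homogeneous real linear equations in $c_1,\ldots,c_J$, so they have a solution with $\sum c_j^2=1$. For this solution $f(z_\rho)$ is real at \textit{every} zero with $\gamma\in I'$, since $f(\overline z)=\overline{f(z)}$. Hence $F(z_\rho)\geq0$ at all these zeroes, as well as at all zeroes on the critical line. By (\ref{e3}), \textbf{Lemma \ref{compare}} and (\ref{e1}),
\[
\sum_\rho F(z_\rho)\geq\sum_{\mathrm{matched}}F(r_n)-o(1)\geq\frac1\pi\int F(t)\theta'(t)\,dt-9(2A+2)-o(1).
\]
\textbf{Lemma \ref{explicit}} and (\ref{e3}) now give $P(F)\geq-18A-18-o(1)$, which contradicts (\ref{e2}) once $T$ is large. So $U+N^*\geq J$, and this may be recorded as

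\begin{prop}\label{core}
Let $A$ be a positive integer, let $T$ be sufficiently large in terms of $A$, and let $\frac34\log\log\log T\leq H\leq T$. For every matching of width $A$ on $[T,T+H]$,
\begin{equation}
U+N^*\gg_AH\log H,
\end{equation}
where $N^*$ is the number of distinct zeroes with $\beta>\frac12$ and $T+1\leq\gamma\leq T+H-1$.
\end{prop}

To apply this, match $g_n\in I$ with the zero in $G_n$ whenever $m_n=1$. This is a matching of width $1$, and $U\leq\sum_{g_n\in I}|m_n-1|$. Each zero counted by $N^*$ has its ordinate in some $G_n$ with $g_n\in I$. If $G_n$ has any such zeroes then $m_n\geq2$, and their number is at most $\frac12m_n\leq m_n-1$. So $N^*$ obeys the same bound as $U$. If the Riemann hypothesis is true one may instead match every $g_n$ for which $G_n$ is not empty, and then $U=E(T,H)$ and $N^*=0$. The outcome is

\begin{Thm}\label{t1}
There is an absolute constant $c>0$ such that, for all sufficiently large $T$ and $\frac34\log\log\log T\leq H\leq T$,
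\begin{equation}
\sum_{T\leq g_n\leq T+H}|m_n-1|\geq cH\log H.
\end{equation}
In particular, Gram's Law fails between $T$ and $T+\frac34\log\log\log T$. If the Riemann hypothesis is true then also $E(T,H)\geq cH\log H$ in this range.
\end{Thm}

\section{Empty Intervals}\label{s3}

Trudgian \cite[\S2.1]{Trudgian1} passed from failures of Gram's Law to failures of the Weak Gram Law by comparing the total number of zeroes with the total number of Gram intervals: a surplus in some intervals forces a deficit in others. The Riemann--von Mangoldt formula makes this comparison with an error $O(\log T)$, which is too large when $H$ is small. This section uses a weighted comparison with error $O(1)$ to remove $N^*$ from \textbf{Proposition \ref{core}}, and so proves \textbf{Theorems \ref{t2}, \ref{t3}} and \textbf{\ref{t4}}. Henceforth $\log\log T\leq H\leq T$.

\subsection{A weighted count of the zeroes}

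Put $b=\frac{25}{12}$ and
\begin{equation}
W(z)=\int_{I_0}\sech\{b(z-u)\}\,du.
\end{equation}
For real $X$ and $|\alpha|<\frac\pi2$ one has $|\cosh(X+i\alpha)|^2=\cosh^2X-\sin^2\alpha$, and therefore
\[
|\sech(X+i\alpha)|\leq\frac{\sech X}{\cos\alpha},\qquad\Re\sech(X+i\alpha)=\frac{\cosh X\cos\alpha}{\cosh^2X-\sin^2\alpha}\geq\cos\alpha\sech X.
\]
Hence $W$ is analytic for $|\Im z|\leq\frac{13}{25}$, with $W(t+iy)\ll e^{-b\delta(t)}$ there, and
\begin{equation}\label{pos}
\Re W(t+iy)\geq\lambda W(t)\qquad\left(|y|\leq\tfrac12\right),\qquad\text{where}\quad\lambda=\cos\frac{25}{24}>\frac12.
\end{equation}
The last inequality holds because $\frac{25}{8}<\pi$. On the real axis
\begin{equation}\label{Wreal}
0<W(t)<2,\qquad|W'(t)|\leq bW(t),\qquad V(W)\leq\frac{2\pi}b,
\end{equation}
and $W(t)\gg1$ for $t\in I_0$.

The Fourier transform of $W$ is
\[
\int W(t)e^{-i\xi t}\,dt=\frac\pi b\sech\left(\frac{\pi\xi}{2b}\right)\int_{I_0}e^{-i\xi u}\,du.
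\]
This is $O(n^{-3/4})$ at $\xi=\pm\log n$ for $n\geq2$, since $\pi/(2b)>\frac34$. Hence $P(W)\ll1$. Also $W(\pm\frac i2)\ll1$. Outside $I$ one has $b\,\delta(t)\geq H$, so the integral of $W|\theta'|$ over the complement of $I$ is $\ll e^{-H}\log T\leq1$. Thus \textbf{Lemma \ref{explicit}} gives
\begin{equation}\label{count}
\sum_\rho\Re W(z_\rho)=\frac1\pi\int_IW(t)\theta'(t)\,dt+O(1).
\end{equation}

Given a matching, call a zero \textbf{spare} if it is left over when the zeroes $\frac12+ir_n$ are removed from the list of all non-trivial zeroes, taken with multiplicity. Every zero off the line is spare. Put
\begin{equation}
\Sigma=\sum_{\mathrm{unmatched}}W(g_n).
\end{equation}
Subtracting from (\ref{count}) the inequality of \textbf{Lemma \ref{compare}} for $W$ gives
\begin{equation}\label{spare}
\sum_{\mathrm{spare}}\Re W(z_\rho)\leq\Sigma+O_A(1),
\end{equation}
and by (\ref{pos}) every term on the left is positive.

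Now $W\gg1$ on $I_0$. So the number of zeroes off the line with $\gamma\in I_0$ is $\ll_A\Sigma+1$, by (\ref{pos}) and (\ref{spare}), and the number of unmatched Gram points in $I_0$ is $\ll\Sigma$. The interval $I_0$ begins at a height between $T$ and $2T$, and its length $H_0$ is at least $\frac1{25}\log\log T$ and at most $T$. For large $T$, \textbf{Proposition \ref{core}} therefore applies to $I_0$, with the matching restricted to that interval. It shows that
\begin{equation}\label{Sig}
\Sigma\gg_AH\log H
\end{equation}
for every matching of width $A$ on $I$.

Take in particular the matching of width $1$ which assigns to $g_n$ a zero of $Z(t)$ in $G_n$ whenever there is one. Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ comes from the empty intervals and $\Sigma_1$ from the non-empty intervals all of whose zeroes are off the line. By (\ref{Wreal}), $\Sigma_0\leq2E(T,H)$. An interval $G_n$ of the second kind contains the ordinate $\gamma$ of two spare zeroes $\rho$ and $1-\overline\rho$. By (\ref{pos}) and (\ref{Wreal}) these contribute to the left side of (\ref{spare}) at least
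\[
2\lambda W(\gamma)\geq2\lambda e^{-b(g_{n+1}-g_n)}W(g_n)\geq\left(\lambda+\tfrac12\right)W(g_n)
\]
when $T$ is large. Hence $(\lambda+\frac12)\Sigma_1\leq\Sigma_0+\Sigma_1+O(1)$. Since $\lambda>\frac12$ it follows that $\Sigma_1\ll\Sigma_0+1$, and so $\Sigma\ll E(T,H)+1$. Comparison with (\ref{Sig}) completes the proof of

\begin{Thm}\label{t2}
There is an absolute constant $c>0$ such that, for all sufficiently large $T$ and $\log\log T\leq H\leq T$, at least $cH\log H$ of the Gram intervals between $T$ and $T+H$ contain the ordinate of no zero of $\zeta(s)$. In particular, if $0<\epsilon\leq1$ is fixed and $T$ is sufficiently large, then Gram's Law and the Weak Gram Law both fail for a proportion at least $c\epsilon$ of the Gram intervals between $T$ and $T+T^\epsilon$.
\end{Thm}

For a general matching $\Sigma\leq2U$, so (\ref{Sig}) also shows that nothing is gained by allowing a zero to stray a bounded number of intervals from its Gram point.

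\begin{Thm}\label{t3}
Let $A$ be a positive integer, let $T$ be sufficiently large in terms of $A$, and let $\log\log T\leq H\leq T$. Then every matching of width $A$ on $[T,T+H]$ leaves $\gg_AH\log H$ Gram points unmatched.
\end{Thm}

\subsection{Rosser's Rule}

A Gram point $g_n$ is \textbf{good} if $(-1)^nZ(g_n)>0$, and \textbf{bad} otherwise. A \textbf{Gram block} of length $k\geq1$ is an interval $(g_j,g_{j+k}]$ such that $g_j$ and $g_{j+k}$ are good and the Gram points between them are bad. \textbf{Rosser's Rule} \cite{RYS} states that such a block contains at least $k$ zeroes of $Z(t)$, counted with multiplicity. Lehman \cite{Lehman} showed that the rule fails infinitely often, and Trudgian \cite{Trudgian2} that it fails a positive proportion of the time.

Observe first that if $g_p,\ldots,g_q$ are all bad, then there are zeroes $r_n\in[g_n,g_{n+1}]$ of $Z(t)$ for $p\leq n<q$, none being used more often than its multiplicity. For if $\eta>0$ then $Z(t)-\eta\cos\theta(t)$ alternates strictly in sign at these Gram points, and so has a zero in each interval $(g_n,g_{n+1})$. Let $\eta\to0$ through a sequence along which these zeroes converge. The assertion then follows from Hurwitz's theorem.

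Now let $(g_j,g_{j+k}]$ be a Gram block whose end-points lie in $I$. The observation supplies $\max(k-2,0)$ zeroes inside it, one in $[g_n,g_{n+1}]$ for each $n$ with $j+1\leq n\leq j+k-2$. If the block violates Rosser's Rule, match these to the corresponding $g_n$. At most two of $g_j,\ldots,g_{j+k-1}$ are left unmatched.

If the block obeys the rule, adjoin $\min(k,2)$ further zeroes from the block, and assign the resulting $k$ zeroes in increasing order to $g_j,\ldots,g_{j+k-1}$. Inserting two terms moves each of the original terms by at most two places, so the zero assigned to $g_n$ lies in $[g_{n-1},g_{n+2}]$.

The Gram points of $I$ not yet considered form at most two runs of bad points, at the ends of $I$, together with the last good point if there is one. The observation matches all but one point of each run, and it uses no zero from the blocks above. Altogether this is a matching of width $2$ on $I$ with $U\leq2B+3$, where $B$ is the number of blocks in $I$ which violate the rule. \textbf{Theorem \ref{t3}} therefore gives

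\begin{Thm}\label{t4}
For all sufficiently large $T$ and $\log\log T\leq H\leq T$, the interval $[T,T+H]$ contains $\gg H\log H$ Gram blocks which violate Rosser's Rule. The implied constant is absolute.
\end{Thm}

\section{Concluding Remarks}

There are $\ll H\log T$ Gram intervals between $T$ and $T+H$, so \textbf{Theorems \ref{t2}--\ref{t4}} give the exact order of magnitude whenever $H\geq T^\epsilon$. One would expect the order to be $H\log T$ for smaller $H$ as well. That is not proved here, even on the Riemann hypothesis. The factor $\log H$ enters through (\ref{mv}), which controls only those primes below a power of $H$.

The constant $c$ is effective but very small. The random matrix model suggests that about $17\%$ of all Gram intervals are empty (see \cite{Fujii,HH}), and the present argument does not come near that figure.

\end{document}
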